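\documentclass{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\A{\mathcal A}
\newcommand\LL{\mathcal L}
\newcommand\PP{\mathcal P}
\newcommand\ep\varepsilon
\DeclareMathOperator{\avg}{avg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Optimal degree of high degree perturbations]{Optimal degree bounds for SOS approximations via high degree perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive polynomials; sums of squares; degree bounds; truncated moment problem.}

\begin{abstract}
Let $f$ be a polynomial of degree at most $d$, nonnegative on $[-1,1]^n$, whose coefficients have $l_1$-norm at most one. Lasserre and Netzer proved that $f+\ep(1+\sum_jX_j^{2r})$ is a sum of squares for large $r$. We show that $r$ of order $d/\ep+nd/(\sqrt\ep\log(d/\ep))$ suffices.

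We then show that this is optimal up to an absolute constant for small $\ep$. We also determine the worst $l_1$-distance from $f$ to the sums of squares of degree $2r$, up to an absolute constant, for all $n$ and all $2\le d\le 2r$.

Finally, for each individual $f$, we compute the limit of $r\ep$, where $\ep$ is the least admissible multiplier in degree $2r$.
\end{abstract}

\maketitle

\section{Introduction}

Semidefinite programming recognizes \textit{sums of squares} (s.o.s.) at a cost governed by their degree. To use an s.o.s.\ approximation of a nonnegative polynomial, one therefore needs to know its degree.

By a theorem of Berg, Christensen and Ressel \cite{bcr}, a polynomial $f$ nonnegative on $[-1,1]^n$ is a limit of s.o.s.\ in the norm $\|\cdot\|_1$, the sum of the absolute values of the coefficients. Lasserre and Netzer \cite{ln} found explicit approximants. With
\[\Theta_r:=1+\sum_{j=1}^nX_j^{2r},\]
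they proved that $f+\ep\Theta_r$ is s.o.s.\ for each $\ep>0$ and all large $r$. They also showed that the threshold is bounded in terms of $n$, $\ep$, and the degree and size of $f$. Their argument uses an ultrapower of $\R$ and gives no estimate.

\textit{Contribution.} For $d\ge2$, let $\PP_{n,d}$ be the set of polynomials $f$ of degree at most $d$ that are nonnegative on $[-1,1]^n$ and have $\|f\|_1\le1$. Throughout, $c$ and $C$ are positive \textit{absolute} constants, which may change from line to line.

(i) We prove that for $f\in\PP_{n,d}$ and $0<\ep\le1$, the polynomial $f+\ep\Theta_r$ is s.o.s.\ whenever $r\ge C\,R(n,d,\ep)$, where
\begin{equation}\label{R}
R(n,d,\ep):=\frac d\ep+\frac{nd}{\sqrt\ep\,\log(d/\ep)}.
\end{equation}
In particular, once $\ep\le n^{-2}$ the degree is $O(d/\ep)$, with no dependence on the dimension. If, as in \cite{ln}, one only knows that each coefficient is bounded by $N$, one replaces $\ep$ with $\ep/(N\binom{n+d}{d})$.

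(ii) We prove matching lower bounds, logarithm included. For \textit{all} $n\ge1$ and $2\le d\le2r$, the largest $l_1$-distance from an element of $\PP_{n,d}$ to the s.o.s.\ of degree at most $2r$ lies between two absolute multiples of
\begin{equation}\label{B}
B(n,d,r):=\min\Big\{1,\ \frac dr+\Big(\frac{nd}{r\log(2+r/n)}\Big)^2\Big\}.
\end{equation}
The worst multiplier needed in front of $\Theta_r$ has the same order, except possibly when both $d>e^{\sqrt n}$ and $r<d\log^2n$. In that range we do not determine its order. It follows that \eqref{R} is optimal for $\ep\le c$ if $d\le e^{\sqrt n}$, and for $\ep\le c/\log^2(n+2)$ whatever $d$ is.

(iii) For an individual $f$, we show that the least $\ep$ making $f+\ep\Theta_r$ an s.o.s.\ exceeds the least $\ep$ making it \textit{nonnegative} by at most $C(nd/r)^2\|f\|_1$. If $f\ge0$ on the cube, both equal $(\lambda(f)+o(1))/(2r)$, where $\lambda(f)$ is given explicitly by the gradient of $f$ at its zeros on the boundary.

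\textit{Link with related results.} An example of Reznick \cite[Example 3.4]{ln} already points to an obstruction of order $1/r$, and Lasserre \cite{las2} described the form of a best $l_1$-approximation. We know of no earlier explicit upper bound for the perturbation $\Theta_r$.

The closest quantitative results are the following. Klep, Magron and Sch\"otz \cite{kms} treat a variant of the perturbation in \cite{las1}, namely $\ep\sum_{k\le r}(\sum_jX_j^2)^k/k!^t$ with $0\le t<1$. For $f$ nonnegative on all of $\R^n$ they obtain $r=O(\ep^{-1/(1-t)})$, with a constant that depends on $n$ and grows exponentially with $d$. Gribling, de Klerk and Vera \cite{gkv} obtain the error $O(n^3d^2\log^3r/r^2)$ for s.o.s.\ approximation on the cube in the $1$-norm of \textit{Chebyshev} coefficients. That norm is weaker than $\|\cdot\|_1$, and \eqref{B} shows that the rates really differ. For certificates that may use the constraints $1-X_j^2\ge0$, the rate $O(1/r)$ is proved in \cite{bs}, and the optimal rate $r^{-4}$ for fixed $n$ and $d$ is announced in \cite{opt}.

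We borrow several ideas. The duality is that of \cite{ln}. Squared kernels are used in \cite{ff,gkv,kms}, and truncation of analytic squares in a weighted coefficient norm appears in \cite{zg}. Reweighting a positive linear form by squares, and matching its second moments with a Gaussian vector, are standard in rounding algorithms \cite{bks}. Our lower bound combines a theorem of Grigoriev \cite{gri} and Schoenebeck \cite{sch} with a growth estimate near a boundary point, in the spirit of \cite{ste,bs}.

Notation and quoted results are collected in \S\ref{notation}. Parts (i), (ii) and (iii) are proved in \S\ref{upper}, \S\ref{lower} and \S\ref{single}. Three technical lemmas are proved in the Appendix, \S\ref{appendix}.

\section{Notations and definitions}\label{notation}

We write $\A_k$ for the polynomials in $\R[X_1,\dots,X_n]$ of degree at most $k$, and put
\[\ell:=\log(2+r/n),\qquad \tau:=\frac n{r\ell},\qquad\text{so that}\quad B(n,d,r)=\min\{1,d/r+d^2\tau^2\}.\]
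For $f\in\A_{2r}$, let $\ep_r(f)$ be the least $\ep\ge0$ such that $f+\ep\Theta_r$ is s.o.s. Let $\Delta_r(f)$ be the $l_1$-distance from $f$ to the s.o.s.\ in $\A_{2r}$. For a random variable $\xi$ we write $|\xi|_k:=(\E|\xi|^k)^{1/k}$.

A linear form $L$ on $\A_k$ is \textit{positive} if $L(p^2)\ge0$ whenever $p^2\in\A_k$. Let $\LL_r$ be the set of positive forms on $\A_{2r}$ with $|L(X^\alpha)|\le1$ for all $|\alpha|\le2r$. By \cite[Lemmas 4.1 and 4.3]{ln}, a positive form lies in $\LL_r$ as soon as $L(1)\le1$ and $L(X_j^{2r})\le1$ for all $j$. By \cite[Theorem 3.1]{ln} and the Hahn--Banach theorem respectively,
\begin{equation}\label{dual}
\ep_r(f)=\max_{L\text{ positive},\ L(\Theta_r)\le1}-L(f),\qquad \Delta_r(f)=\max_{L\in\LL_r}-L(f).
\end{equation}
Hence $\ep_r(f)\le\Delta_r(f)\le\|f\|_1$.

We use the following classical facts. Nonnegative univariate polynomials are s.o.s. If $L$ is positive on the univariate polynomials of degree at most $2k$ and $L(1)=1$, then some random variable $\xi$ with finitely many values satisfies $L(p)=\E p(\xi)$ for $\deg p<2k$ (Gaussian quadrature). The polynomial $\frac1{2k}\sum_{i=1}^{2k}U_i^{2k}-U_1\cdots U_{2k}$ is s.o.s.\ \cite{hur}. Finally, if $L$ is positive on $\A_{4k}$ and $p_1,\dots,p_4\in\A_k$, two applications of the Cauchy--Schwarz inequality give
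\begin{equation}\label{holder}
|L(p_1p_2p_3p_4)|\le\prod_{i=1}^4L(p_i^4)^{1/4}.
\end{equation}

The lower bound needs the following result of \cite{gri,sch}.

\begin{theorem}\label{xor}
There are absolute constants $c_0,C_0>0$ with the following property. For every large $N$ there is a nonempty system of at most $C_0N$ equations $\omega_i\omega_j\omega_k=\pm1$, each in three distinct unknowns, such that:
\begin{itemize}
\item[(i)] every $\omega\in\{-1,1\}^N$ violates at least a third of the equations;
\item[(ii)] some linear form $\Lambda$ on the real functions on $\{-1,1\}^N$ has $\Lambda(1)=1$, satisfies $\Lambda(g^2)\ge0$ for $\deg g\le c_0N$, and maps the left side of each equation to its right side.
\end{itemize}
\end{theorem}

We take $\Lambda$ to vanish on the multilinear monomials of degree above $2\lfloor c_0N\rfloor$. On the others it is bounded by $1$, by Cauchy--Schwarz. So, with $\omega$ uniformly distributed,
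\begin{equation}\label{crude}
|\Lambda(g)|\le2^N\,\E|g(\omega)|\qquad\text{for all }g.
\end{equation}

\section{Main results}

\subsection{The degree of the perturbation}\label{upper}

By \eqref{dual}, we have to approximate each $L\in\LL_r$ by a measure on the cube. We first split $L$ into pieces on which prescribed polynomials are almost constant. Fix $q:=200$.

\begin{lemma}\label{split}
Let $L\in\LL_r$ and $u_1,\dots,u_N\in\A_D$, with $D\ge1$ and $r\ge80qND$. Suppose that for each $i$ there is $v_i\in\A_{2D}$ such that $\|v_i\|_1\le1$ and $v_i-u_i^2$ is s.o.s. Then there are a finite set $Y\subset\R^N$, weights $w_y>0$, and positive forms $L_y$ on $\A_r$ with $L_y(1)=1$, such that, writing $\langle h\rangle:=\sum_{y\in Y}w_yh(y)$,
\begin{align}
|\langle L_y(p)\rangle-L(p)|&\le Ce^{-r/(12D)}\|p\|_1&&(\deg p\le r/2),\label{sa}\\
\langle L_y((u_i-y_i)^q)\rangle&\le C(ND/r)^q&&(1\le i\le N).\label{sb}
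\end{align}
\end{lemma}

We put $[h]_k:=\langle|h|^k\rangle^{1/k}$. By \eqref{sa}, $\langle1\rangle\le C$, so $[h]_k\le C[h]_{k'}$ for $1\le k\le k'$. The logarithm in \eqref{R} comes from including the following polynomial among the $u_i$.

\begin{lemma}\label{steep}
For every large $D$ there is a real univariate polynomial $\psi$ of degree at most $D$ such that $\psi(t)^2\le(1+t^{2D})/2$ on $\R$, and $\psi'(t)\ge cD\log D$ for $|t-1|\le2D^{-3}$.
\end{lemma}

Both lemmas are proved in \S\ref{appendix}.

\begin{theorem}\label{moments}
Let $2\le d\le2r$ and $L\in\LL_r$. There is a finite positive measure $\mu$ on $[-1,1]^n$ with
\[\Big|L(X^\alpha)-\int x^\alpha\,d\mu\Big|\le C\,B(n,d,r)\qquad(|\alpha|\le d).\]
Consequently $\ep_r(f)\le\Delta_r(f)\le C\,B(n,d,r)$ for every $f\in\PP_{n,d}$.
\end{theorem}

\begin{proof}
The second claim follows from the first and \eqref{dual}. If $B(n,d,r)\ge c$, take $\mu=0$. We may thus assume that $m:=r/n$ exceeds a large absolute constant, that $r\ge8d$, and that $d\le1/\tau\le m^2$. Put
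\[D:=\lfloor m^{0.01}\rfloor,\qquad\delta:=D^{-3},\qquad\eta:=m^{-3/4}.\]

\textit{Step 1: splitting.} Apply Lemma \ref{split} to the $3n$ polynomials $X_j$, $\psi(X_j)$, $\psi(-X_j)$, with $v_i=X_j^2$ or $v_i=(1+X_j^{2D})/2$. The objects defined next depend on $y$, which we omit from the notation.

Choose random variables $\xi_j$ with $\E\xi_j^k=L_y(X_j^k)$ for $k\le r/2$. Let $a_j$ be the point of $[-1,1]$ nearest to $\E\xi_j$, and put
\[W_j:=X_j-a_j,\qquad \sigma_j:=|\xi_j-a_j|_4=L_y(W_j^4)^{1/4},\qquad o_j:=\E(|\xi_j|-1)_+.\]
Then $|L_y(W_j)|\le o_j$, and hence
\begin{equation}\label{centre}
|\xi_j-a_j|_k\le2|\xi_j-b|_k+o_j\qquad(b\in\R,\ k\ge1).
\end{equation}
Use $(|t|-1)_+\le|t|^k/k$ with $k=\lfloor r/(2q)\rfloor$ in \eqref{sa}, and then combine \eqref{centre} with \eqref{sb}. This gives
\begin{equation}\label{coarse}
[o_j]_q\le C/r,\qquad \big[\,|\xi_j-a_j|_q\big]_q\le CD/m.
\end{equation}

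\textit{Step 2: coordinates near the boundary.} Let $J:=\{j:|a_j|>1-\delta\}$, and let $I$ be its complement. We claim that for each $j$,
\begin{equation}\label{fine}
[\mathbf 1_{j\in J}\,\sigma_j]_4\le C(\tau+1/r).
\end{equation}
By symmetry it suffices to consider those $y$ with $a_j>1-\delta$. Let $y'$ be the coordinate of $y$ attached to $\psi(X_j)$, and let $b$ minimize $|\psi(b)-y'|$ on $[1-2\delta,1+2\delta]$. For $t$ in this interval, Lemma \ref{steep} gives
\[cD\log D\,|t-b|\le|\psi(t)-\psi(b)|\le2|\psi(t)-y'|.\]
For $t$ outside it, $|t-a_j|\ge\delta$, so $|t-b|\le|t-a_j|+3\delta\le4|t-a_j|^2/\delta$. Therefore
\[|\xi_j-b|_4\le\frac C{D\log D}|\psi(\xi_j)-y'|_4+\frac4\delta|\xi_j-a_j|_8^2.\]
By \eqref{sb} and \eqref{coarse}, the norm $[\,\cdot\,]_4$ of the right side is at most $C/(m\log D)+CD^5/m^2\le C\tau$. Now \eqref{centre} yields \eqref{fine}.

\textit{Step 3: a random point of the cube.} For fixed $y$, let $g$ be a centered Gaussian vector with covariance matrix $(L_y(W_iW_j))_{i,j}$. Let $\chi\in\{0,1\}$ be independent of $g$, with $\E\chi=\eta^2$. Put $s_j:=\operatorname{sign}a_j$ for $j\in J$ and $s_j:=0$ for $j\in I$, and define
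\[V_j:=\frac\chi\eta\,(g_j-s_j|g_j|)+s_j\eta\,\E|g_j|.\]
Since $\E g_j^2\le\sigma_j^2$, and $\E(g_i|g_j|)=0$ by symmetry,
\begin{equation}\label{V}
\begin{gathered}
\E V_j=0,\qquad\E V_j^2\le4\sigma_j^2,\qquad\E|V_j|^3\le C\sigma_j^3/\eta,\\
\E V_iV_j=L_y(W_iW_j)\quad\text{for }i\in I\text{ and all }j.
\end{gathered}
\end{equation}
Let $Z$ be the point of the cube nearest to $a+V$, and put $\rho_j:=|a_j+V_j-Z_j|$. Both $\rho_j$ and $|Z_j-a_j|$ are at most $|V_j|$. We claim that
\begin{equation}\label{over}
\E\rho_j\le o_j+\eta^{3/2}\sigma_j+\delta^{-2}\E|V_j|^3.
\end{equation}
For $j\in I$ this is clear, because $\rho_j=0$ unless $|V_j|>\delta$. Let $j\in J$, say with $s_j=1$. The event $a_j+V_j<-1$ again forces $|V_j|>\delta$, so it is covered by the last term. On the other side, $V_j\le\eta\E|g_j|\le\eta|w|_2$, where $w:=\xi_j-a_j$. We have
\[|w|_1=2\E w_+-\E w\le2(1-a_j)+3o_j.\]
The inequalities of H\"older and Young then give
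\[\eta|w|_2\le|w|_1^{1/3}(\eta^{3/2}\sigma_j)^{2/3}\le(1-a_j)+o_j+\eta^{3/2}\sigma_j.\]
So $a_j+V_j-1\le o_j+\eta^{3/2}\sigma_j$, which proves \eqref{over}.

Define $\mu$ by $\int p\,d\mu:=\langle\E p(Z)\rangle$.

\textit{Step 4: comparison for fixed $y$.} The case $\alpha=0$ is \eqref{sa}, so let $1\le|\alpha|\le d$. Put
\begin{gather*}
\sigma:=\max_{j:\,\alpha_j>0}\sigma_j,\qquad S:=\sum_{j\in J}\alpha_j\sigma_j,\qquad\Gamma:=\frac{\sigma^3}{\eta\delta^3}+\eta^{3/2}\sigma,\\
H:=\Big(1+\sum_j\frac{\alpha_j}dL_y(X_j^{4d})\Big)^{1/4}.
\end{gather*}
By the result of \cite{hur} quoted above, $L_y(X^{4\gamma})\le H^4$ whenever $X^\gamma$ divides $X^\alpha$.

For a monomial $P=X_{j_1}\cdots X_{j_p}$, let $P_k$ be its homogeneous part of degree $k$ in the variables $W_j$, and let $P_{\ge k}:=\sum_{i\ge k}P_i$. Expand $\prod_i(a_{j_i}+W_{j_i})$ and group the terms by the positions of their first $k$ factors $W$. This gives
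\begin{equation}\label{taylor}
P_{\ge k}=\sum_{i_1<\dots<i_k}\Big(\prod_{\substack{i<i_k\\ i\notin\{i_1,\dots,i_k\}}}a_{j_i}\Big)\,W_{j_{i_1}}\cdots W_{j_{i_k}}\prod_{i>i_k}X_{j_i}.
\end{equation}
Replacing $X$ with $a$ in the last product gives $P_k$. If all $j_i$ lie in $I$, the absolute values of the coefficients in parentheses add up to at most
\begin{equation}\label{mass}
\sum_{i\ge k}\binom{i-1}{k-1}(1-\delta)^{i-k}=\delta^{-k}.
\end{equation}

Write $X^\alpha=PQ$, where $P$ contains the variables indexed by $J$ and $Q$ those indexed by $I$. Set $T:=P_0(Q_0+Q_1+Q_2)+P_1(Q_0+Q_1)$, so that
\[X^\alpha-T=P_{\ge2}Q+P_1Q_{\ge2}+P_0Q_{\ge3}.\]
We estimate this term by term with \eqref{taylor} and \eqref{mass}. For $L_y$ we use \eqref{holder}. For $Z$ we use \eqref{V} and the bound $|Z^\gamma|\le1$. The result is
\begin{equation}\label{rem}
|L_y(X^\alpha-T)|+|\E(Z^\alpha-T(Z))|\le CH(S^2+d\,\Gamma).
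\end{equation}

It remains to compare $L_y(T)$ with $\E T(Z)$. Each linear term $W_j$ of $T$ has a coefficient of absolute value at most $\alpha_j$. By \eqref{V} and \eqref{over}, for $\alpha_j>0$,
\[|L_y(W_j)-\E(Z_j-a_j)|\le o_j+\E\rho_j\le2o_j+C\Gamma.\]
Each quadratic term of $T$ has the form $W_iW_j$ with $i\in I$. By \eqref{V},
\[|L_y(W_iW_j)-\E(Z_i-a_i)(Z_j-a_j)|\le\E(\rho_i|V_j|+|V_i|\rho_j),\]
where $\rho_i\le V_i^2/\delta$. There are two cases.
\begin{itemize}
\item If $j\in I$, then also $\rho_j\le V_j^2/\delta$, and the right side is at most $C\delta^2\Gamma$. The coefficients of all these terms have absolute sum at most $\delta^{-2}$.
\item If $j\in J$, then $|V_i|\rho_j\le\delta\rho_j+V_i^2|V_j|/\delta$, and the right side is at most $\delta(o_j+C\Gamma)$. For fixed $j$, the coefficients of these terms have absolute sum at most $\alpha_j/\delta$.
\end{itemize}
Together with \eqref{rem}, this shows
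\begin{equation}\label{local}
|L_y(X^\alpha)-\E Z^\alpha|\le C\Big(HS^2+dH\Gamma+\sum_j\alpha_jo_j\Big).
\end{equation}

\textit{Step 5: summation over $y$.} By \eqref{sa}, $[H]_4\le C$. By \eqref{fine}, $[S]_4\le Cd(\tau+1/r)$. As $\sigma$ is a maximum of at most $d\le m^2$ terms, \eqref{coarse} gives $[\sigma]_q\le Cd^{1/q}D/m\le Cm^{-0.98}$. Hence
\[[\Gamma]_2\le C(m^{-2.94+0.75+0.09}+m^{-1.125-0.98})\le Cm^{-2.1}\le C\tau^2.\]
Sum \eqref{local} with the weights $w_y$, and use \eqref{sa} and $e^{-r/(12D)}\le C\tau^2$. We obtain
\[\Big|L(X^\alpha)-\int x^\alpha d\mu\Big|\le C\big(d^2(\tau+1/r)^2+d\tau^2+d/r\big)\le C\,B(n,d,r).\qedhere\]
\end{proof}

Let $r(n,d,\ep)$ be the least integer $r_0\ge d/2$ such that $f+\ep\Theta_r$ is s.o.s.\ for all $f\in\PP_{n,d}$ and all $r\ge r_0$.

\begin{corollary}\label{degree}
For $n\ge1$, $d\ge2$ and $0<\ep\le1$, one has $r(n,d,\ep)\le C\,R(n,d,\ep)$.
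\end{corollary}

\begin{proof}
Put $u:=d/\sqrt\ep\ge2$, so that $\log u\le\log(d/\ep)\le2\log u$. Define $A$ by $r=Anu/\log u$. Then $d\tau=\sqrt\ep\,\log u/(A\ell)$. If $A\ge1$ then $\ell\ge\frac12\log u$, and if $A\le1$ then $\ell\le3\log u$. Thus
\begin{equation}\label{invert}
d^2\tau^2\le4\ep/A^2\quad\text{if }A\ge1,\qquad d^2\tau^2\ge\ep/(9A^2)\quad\text{if }A\le1.
\end{equation}
When $r/R(n,d,\ep)$ exceeds a large absolute constant, both $d/r$ and $d^2\tau^2$ are therefore small multiples of $\ep$. Apply Theorem \ref{moments}.
\end{proof}

\subsection{Optimality of the degree}\label{lower}

The term $d/r$ is forced already by nonnegativity.

\begin{example}\label{uni}
Let $f=(1-X_1^d)/2\in\PP_{n,d}$. At $x=(e^{1/(2r)},0,\dots,0)$ one has $f(x)\le-d/(4r)$ and $\Theta_r(x)=1+e$. Hence $\ep_r(f)\ge d/(15r)$.
\end{example}

The term $d^2\tau^2$ reflects the gap between nonnegative polynomials and s.o.s. To obtain it, we place the form $\Lambda$ of Theorem \ref{xor} in a box of side $c\tau$ near a vertex of the cube.

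\begin{theorem}\label{sharp}
For all $n\ge1$ and $2\le d\le2r$,
\[c\,B(n,d,r)\le\sup_{f\in\PP_{n,d}}\Delta_r(f)\le C\,B(n,d,r).\]
The same holds with $\ep_r$ in place of $\Delta_r$ if $d\le e^{\sqrt n}$ or $r\ge d\log^2n$.
\end{theorem}

\begin{proof}
The upper bounds are in Theorem \ref{moments}. For $n\le r$ and a large absolute constant $K$, we shall construct $f\in\PP_{n,d}$ such that
\begin{equation}\label{goal}
\begin{aligned}
\Delta_r(f)&\ge c\min\{1,d^2\tau^2\}&&\text{if }n\ge K\ell,\\
\ep_r(f)&\ge c\min\{1,d^2\tau^2\}&&\text{if }n\ge K\ell\log(n+2).
\end{aligned}
\end{equation}

\textit{Step 1: reduction to \eqref{goal}.} Setting variables to zero shows that both suprema are nondecreasing in $n$. Since $B(r,d,r)=1$, the case $n>r$ reduces to $n=r$, provided that we treat $n=r$ without the extra hypothesis.

So let $n\le r$, and note that $d^2\tau^2=(n/\ell)^2(d/r)^2$. If $n<K\ell$, then $d^2\tau^2\le Cd/r$ and Example \ref{uni} suffices. This settles the claim for $\Delta_r$.

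For $\ep_r$, suppose that $n<K\ell\log(n+2)$. If $r\ge d\log^2n$, then again $d^2\tau^2\le Cd/r$. Otherwise either $n=r$, or $r/n\le d\le e^{\sqrt n}$. In both cases $\ell\le2\sqrt n$. Then $n$ is bounded, and once more $d^2\tau^2\le Cd/r$.

From now on $K\ell\le n\le r$. In particular $\ell>1$ and $e^{-2\ell}\le\tau<1$.

\textit{Step 2: a quadratic form nonnegative on the orthant.} Apply Theorem \ref{xor} with $N:=\lfloor n/(3+4C_0)\rfloor$. Take a variable $U_0$, variables $U_{i,1},U_{i,-1}$ for each unknown, and a variable $U_{E,v}$ for each equation $E$ and each of its four solutions $v=(v_i)_{i\in E}$. Add unused variables to reach a total of $n$. Put
\[Q_E:=\Big(U_0-\sum_vU_{E,v}\Big)^2+\sum_{i\in E}(U_0-U_{i,1}-U_{i,-1})^2+\sum_v\sum_{i\in E}U_{E,v}U_{i,-v_i}\]
and $Q:=\avg_EQ_E-U_0^2/24$, where $\avg$ denotes the average. Then $\|Q\|_1\le65$.

We check that $Q\ge0$ on $[0,\infty)^n$. Given such a point, choose $\omega_i$ so that $U_{i,\omega_i}\ge U_{i,-\omega_i}$, and let $E$ be violated by $\omega$. If all the squares in $Q_E$ are at most $U_0^2/4$, then $\sum_vU_{E,v}\ge U_0/2$, and $U_{i,\omega_i}\ge U_0/4$ for $i\in E$. Each solution $v$ has $-v_i=\omega_i$ for some $i$, so the last sum in $Q_E$ is then at least $U_0^2/8$. Thus $Q_E\ge U_0^2/8$ in every case. As at least a third of the equations are violated, $Q\ge0$.

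Define $t(\omega)\in\{0,1\}^n$ by $t_0=1$, $t_{i,\pm1}=\mathbf 1_{\omega_i=\pm1}$ and $t_{E,v}=\mathbf 1_{\omega|_E=v}$, the unused coordinates being zero. Each $t_j$ has degree at most $3$ in $\omega$. Both $t_j$ and $1-t_j$ equal their own squares, so $0\le\Lambda(t_j)\le1$. Moreover $Q_E(t(\omega))$ is the indicator that $\omega$ violates $E$, on which $\Lambda$ vanishes. Hence
\begin{equation}\label{neg}
\Lambda(Q(t))=-1/24.
\end{equation}

\textit{Step 3: a positive form on $\A_{2r}$.} Let $\mathbf 1=(1,\dots,1)$ and $0\le b\le1$. Consider the points $z=b\mathbf 1-\zeta\tau\,t(\omega)$, with $\omega$ uniform and $\zeta$ uniform on the unit circle. Let $\nu$ be the average of the forms $\nu_z$ from Lemma \ref{poisson}. We claim that for a small absolute constant $\kappa\in(0,1/4]$, the form
\[L(p):=\Lambda\big(p(b\mathbf 1-\kappa\tau t)\big)+e^{-n}\nu(p)\]
is positive on $\A_{2r}$.

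For $p\in\A_r$, write $p(b\mathbf 1-\zeta\tau\,t(\omega))=\sum_i\zeta^ig_i(\omega)$, where $\deg g_i\le3i$. By Parseval's identity and Lemma \ref{poisson},
\[M^2:=\sum_i|g_i|_2^2\le e^{C_1n}\nu(p^2).\]
Split $\sum_i\kappa^ig_i=g'+g''$, where $g'$ contains the terms with $3i\le c_0N$. Then $\Lambda(g'^2)\ge0$, $|g'|_2\le2M$ and $|g''|_2\le2\kappa^{c_0N/3}M$. By \eqref{crude},
\[\Lambda((g'+g'')^2)\ge-2^N|g''|_2\,|2g'+g''|_2\ge-12\cdot2^N\kappa^{c_0N/3}e^{C_1n}\nu(p^2).\]
Since $cn\le N\le n$, this is at least $-e^{-n}\nu(p^2)$ for small $\kappa$. The claim follows.

\textit{Step 4: the polynomial.} Let $k:=\min\{\lfloor d/2\rfloor,\lfloor1/\tau\rfloor\}$, so that $\frac13\min\{1,d\tau\}\le k\tau\le1$. Put
\[f:=\tfrac1{260}\,Q(1-X_1^k,\dots,1-X_n^k)\in\PP_{n,d}.\]
Suppose that $1-b\le10^{-4}\kappa\tau$. We have $1-(b-\kappa\tau t_j)^k=\beta_0+\beta_1t_j$, where
\[0\le\beta_0=1-b^k\le10^{-4}k\kappa\tau,\qquad\beta_1\ge k\kappa\tau(1-2\kappa\tau)^{k-1}\ge k\kappa\tau/2.\]
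By \eqref{neg},
\[\Lambda(Q(\beta_0\mathbf 1+\beta_1t))\le-\beta_1^2/24+65(2\beta_0\beta_1+\beta_0^2)\le-\beta_1^2/100.\]
Also $|\nu(f)|\le1$ and $e^{-n}\le e^{4-K}\tau^2$. For large $K$ it follows that $L(f)\le-c\min\{1,d^2\tau^2\}$.

Since $0\le\Lambda(t_j)\le1$, we have $L(X_j^{2r})\le b^{2r}+e^{-n}\nu(X_j^{2r})$. With $b=1$ this gives $L/2\in\LL_r$, and \eqref{dual} yields the first line of \eqref{goal}. If $n\ge K\ell\log(n+2)$, we may take $b=1-(\log n)/(2r)$, because then $1-b\le\tau/(2K)$. Now $nb^{2r}\le1$, so $L(\Theta_r)\le3$, and \eqref{dual} yields the second line.
\end{proof}

\begin{corollary}
There is an absolute constant $\ep_0>0$ such that, for $d\ge2$,
\[c\,R(n,d,\ep)\le r(n,d,\ep)\le C\,R(n,d,\ep)\]
whenever $0<\ep\le\ep_0/\log^2(n+2)$. If $d\le e^{\sqrt n}$, this holds for all $0<\ep\le\ep_0$.
\end{corollary}

\begin{proof}
The upper bound is Corollary \ref{degree}. Let $r:=\lfloor c'R(n,d,\ep)\rfloor$ with $c'$ a small absolute constant, and then choose $\ep_0$ small in terms of $c'$. We have $r\ge c'd/(2\ep)\ge d$, so the hypothesis of Theorem \ref{sharp} for $\ep_r$ holds.

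If the first term in \eqref{R} is the larger one, then $d/r\ge\ep/(2c')$. Otherwise $A\le2c'$ in \eqref{invert}, so $d^2\tau^2\ge\ep/(6c')^2$. In both cases Theorem \ref{sharp} gives an $f\in\PP_{n,d}$ with $\ep_r(f)>\ep$.
\end{proof}

\subsection{The exact constant for a given polynomial}\label{single}

For $f\in\A_{2r}$, let $\ep_r^\circ(f)$ be the least $\ep\ge0$ such that $f+\ep\Theta_r$ is nonnegative on $\R^n$. The next result needs no sign condition on $f$.

\begin{theorem}\label{gap}
For $1\le d\le2r$ and every $f\in\A_d$,
\[\ep_r^\circ(f)\le\ep_r(f)\le\ep_r^\circ(f)+C\Big(\frac{nd}r\Big)^2\|f\|_1.\]
\end{theorem}

\begin{proof}
The first inequality is clear. For the second, we may assume $r\ge\max\{80qn,8d\}$, since $\ep_r(f)\le\|f\|_1$. Let $L$ be positive with $L(\Theta_r)\le1$. Apply Lemma \ref{split} to $X_1,\dots,X_n$, with $D=1$, and choose $\xi_j$ as in the proof of Theorem \ref{moments}.

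Put $b:=\cosh(10^{-4})$, and let $\xi_j'$ be the point of $[-b,b]$ nearest to $\xi_j$. This time set
\[a_j:=\E\xi_j',\qquad o_j:=\E(|\xi_j|-b)_+,\qquad\sigma_j:=|\xi_j-a_j|_4.\]
From $(|t|-b)_+\le b|t/b|^{\lfloor r/8\rfloor}$ and \eqref{sa} we get $[o_j]_4\le Ce^{-cr}$. Inequality \eqref{centre} still holds, so $[\sigma_j]_4\le Cn/r$.

Let $|\alpha|\le d$, and define $H$ as before. Since $a_j^{4d}\le L_y(X_j^{4d})$, we have $|a^\gamma|\le H$ whenever $X^\gamma$ divides $X^\alpha$. Thus \eqref{taylor} with $k=2$ and \eqref{holder} give
\[|L_y(X^\alpha)-a^\alpha|\le H\sum_j\alpha_jo_j+H^2\Big(\sum_j\alpha_j\sigma_j\Big)^2.\]
Summing over $y$ and using \eqref{sa}, we obtain
\begin{equation}\label{means}
L(f)\ge\langle f(a)\rangle-C(nd/r)^2\|f\|_1\ge-\ep_r^\circ(f)\langle\Theta_r(a)\rangle-C(nd/r)^2\|f\|_1.
\end{equation}

To bound $\langle\Theta_r(a)\rangle$, we replace $t^{2r}$ with a polynomial of low degree. Let $T_k$ be the Chebyshev polynomials, and let $S$ be a sum of $2r$ independent uniform signs. Expanding $\cos^{2r}\theta$ gives the classical identity $t^{2r}=\E\,T_{|S|}(t)$. Put
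\[\Pi(t):=\E\big(T_{|S|}(t)\,\mathbf 1_{|S|\le r/24}\big).\]
As $\|T_k\|_1\le(1+\sqrt2)^k$, we have $\|\Pi\|_1\le e^{r/24}$. By Hoeffding's inequality, $|S|>r/24$ has probability at most $2e^{-r/2304}$. On $[-b,b]$ we have $|T_{|S|}|\le e^{r/5000}$, so $|\Pi(t)-t^{2r}|\le2e^{-cr}$ there. Also $\Pi$ is even, and on $[1,\infty)$ it is nondecreasing and at most $t^{2r}$. Therefore
\[\min\{|t|,b\}^{2r}-2e^{-cr}\le\Pi(t)\le t^{2r}+2e^{-cr}\qquad(t\in\R).\]
Use the left inequality with Jensen's inequality, then \eqref{sa}, then the right inequality:
\[\langle a_j^{2r}\rangle\le\langle L_y(\Pi(X_j))\rangle+Ce^{-cr}\le L(\Pi(X_j))+Ce^{-cr}\le L(X_j^{2r})+Ce^{-cr}.\]
Hence $\langle\Theta_r(a)\rangle\le1+Cne^{-cr}\le1+C(n/r)^2$. Since $\ep_r^\circ(f)\le\|f\|_1$, the theorem follows from \eqref{means} and \eqref{dual}.
\end{proof}

Now let $f$ be nonnegative on the cube, and let $z$ be a zero of $f$ in the cube. Put $A_j:=|\partial_jf(z)|$. If $A_j>0$, then $|z_j|=1$ and $\partial_jf(z)=-z_jA_j$. Set $\lambda_z:=0$ if all $A_j$ vanish. Otherwise let $\lambda_z$ be the unique positive solution of
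\[\lambda=\sum_{j:\,A_j>0}A_j\log\frac{A_j}{e\lambda}.\]
Let $\lambda(f)$ be the supremum of $\lambda_z$ over these zeros, with $\lambda(f):=0$ if there are none.

\begin{corollary}\label{limit}
If $f$ is nonnegative on $[-1,1]^n$, then $2r\,\ep_r(f)\to\lambda(f)$ as $r\to\infty$. Consequently, the least $r$ from which on $f+\ep\Theta_r$ is s.o.s.\ equals $(\lambda(f)+o(1))/(2\ep)$ as $\ep\to0$.
\end{corollary}

\begin{proof}
By Theorem \ref{gap} it suffices to treat $\ep_r^\circ(f)$. Since $\sup_t(At-\lambda e^t)=A\log(A/(e\lambda))$ for $A,\lambda>0$, we have
\begin{equation}\label{var}
\lambda_z=\sup_{t\in\R^n}\frac{\sum_jA_jt_j}{1+\sum_je^{t_j}}.
\end{equation}
At the point $x_j=z_je^{t_j/(2r)}$ we have $2rf(x)\to-\sum_jA_jt_j$ and $\Theta_r(x)\le1+\sum_je^{t_j}$. So $\liminf2r\ep_r^\circ(f)\ge\lambda(f)$.

Conversely, let $\lambda>0$, and suppose that for infinitely many $r$ there is a point $x=x^{(r)}$ with $-2rf(x)\ge\lambda\Theta_r(x)$. We show that $\lambda\le\lambda(f)$. Let $d=\deg f$, and write $\|x\|_\infty=e^{u/(2r)}$, where $u>0$. Comparison with $f(x/\|x\|_\infty)\ge0$ gives, for $r\ge d$,
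\[\lambda e^u\le2r\|f\|_1(e^{du/(2r)}-1)\le\|f\|_1\,d\,u\,e^{u/2}.\]
So $u$ is bounded, and $x$ lies within $O(1/r)$ of the cube. Along a subsequence, $x$ converges to a zero $z$ of $f$ in the cube.

Let $J:=\{j:A_j>0\}$. Put $x_j':=z_j$ for $j\in J$, and let $x_j'$ be the point of $[-1,1]$ nearest to $x_j$ otherwise. With $t_j:=2r(|x_j|-1)$, the mean value theorem gives
\[\lambda\Big(1+\sum_{j\in J}x_j^{2r}\Big)\le2r\big(f(x')-f(x)\big)=\sum_{j\in J}(A_j+o(1))\,t_j+o(1).\]
The $t_j$ are bounded above. The left side is positive, so those with $j\in J$ are also bounded below. Along a further subsequence they converge to limits $t_j^*$, and $x_j^{2r}\to e^{t_j^*}$. Letting the remaining coordinates tend to $-\infty$ in \eqref{var} gives $\lambda\le\lambda_z$.
\end{proof}

\begin{example}
For $f=1-X^2$, Corollary \ref{limit} gives $r\ep_r(f)\to w$, where $w=0.278\ldots$ solves $w+\log w=-1$. If $f$ is nonnegative on all of $\R^n$, then $\ep_r^\circ(f)=0$, and Theorem \ref{gap} gives the faster rate $\ep_r(f)\le C(nd/r)^2\|f\|_1$.
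\end{example}

\section{Appendix}\label{appendix}

\begin{proof}[Proof of Lemma \ref{split}]
Put $s:=\lfloor r/(4D)\rfloor$ and $k:=\lfloor s/(20qN)\rfloor$. Then $k\ge1$ and $1/k\le CND/r$.

For $|\beta|\le4s$, the polynomial $v^\beta-u^{2\beta}\in\A_{2r}$ is s.o.s. Hence $L(u^{2\beta})\le L(v^\beta)\le1$. By Cauchy--Schwarz, for $F\in\R[U_1,\dots,U_N]$,
\begin{equation}\label{cont}
|L(F(u)\,p)|\le\|F\|_1\|p\|_1\qquad(\deg F\le4s,\ \deg p\le r).
\end{equation}

Let $\varphi_0(t):=(\sin(kt/2)/\sin(t/2))^q$, a trigonometric polynomial of degree $q(k-1)/2$. The mean of $\varphi_0^2$ is at least $ck^{2q-1}$, because $\varphi_0\ge(2k/\pi)^q$ for $|t|\le\pi/k$. The mean of $\varphi_0^2\sin^q(t/2)\le\varphi_0$ is at most $k^{q-1}$. Let $\varphi$ be the positive multiple of $\varphi_0$ whose square has mean $1$.

Let $\Omega\subset[-\pi,\pi)$ consist of $qk$ points with spacing $2\pi/(qk)$. Averaging over $\Omega$ computes the mean of any trigonometric polynomial of degree less than $qk$. So $\avg_{y\in\Omega}\varphi(t-y)^2=1$ for all $t$. Moreover $|t-y|\le C|\sin((t-y)/2)|$ for $|t|\le2$ and $y\in\Omega$, whence
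\begin{equation}\label{G}
G(t):=\avg_{y\in\Omega}\varphi(t-y)^2(t-y)^q\le Ck^{-q}\qquad(|t|\le2).
\end{equation}

For power series, we use $\|\cdot\|_1$ and the submultiplicative norm $\|F\|_*:=\sum_\beta|F_\beta|4^{|\beta|}$. The function $\varphi$ has at most $qk$ nonzero Fourier coefficients, and their squared moduli add up to $1$. Therefore $\|\varphi(U-y)\|_*\le\sqrt{qk}\,e^{2qk}\le e^{3qk}$.

For $y\in\Omega^N$, let $\Phi_y:=\prod_i\varphi(U_i-y_i)$. Let $F_y$ and $G_s$ be the Taylor polynomials of degree $s$ of $\Phi_y$ and $G$ at the origin. Then
\[\|\Phi_y\|_*^2\le e^{6qkN}\le e^{0.3s}\le2^{s/2},\qquad\|G\|_*\le C2^{s/2},\]
and so $\|\Phi_y^2-F_y^2\|_1\le2\cdot4^{-s}\|\Phi_y\|_*^2\le C2^{-s/2}$. Since $\avg_y\Phi_y^2=1$ and $\avg_y\Phi_y^2(U_i-y_i)^q=G(U_i)$, we get
\begin{equation}\label{part}
\big\|\avg_yF_y^2-1\big\|_1+\big\|\avg_yF_y^2\,(U_i-y_i)^q-G_s(U_i)\big\|_1\le C2^{-s/2}.
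\end{equation}
Both polynomials in \eqref{part} have degree at most $4s$.

Define $w_y:=|\Omega|^{-N}L(F_y(u)^2)$ and $Y:=\{y\in\Omega^N:w_y>0\}$. For $y\in Y$, put
\[L_y(p):=L(F_y(u)^2p)/L(F_y(u)^2).\]
As $\deg F_y(u)\le r/4$, this is a positive form on $\A_r$. If $w_y=0$, Cauchy--Schwarz gives $L(F_y(u)^2p)=0$ for $\deg p\le r/2$. For such $p$, therefore, $\langle L_y(p)\rangle=L(\avg_yF_y(u)^2p)$. Now \eqref{cont} and \eqref{part} give \eqref{sa}, because $2^{-s/2}\le Ce^{-r/(12D)}$. In the same way,
\[\langle L_y((u_i-y_i)^q)\rangle\le L(G_s(u_i))+C2^{-s/2}.\]

For $|t|\le2$ we have $|G(t)-G_s(t)|\le2^{-s}\|G\|_*$. For $|t|\ge2$ we have $|G_s(t)|\le\|G\|_*|t|^s\le2^{-s}\|G\|_*t^{2s}$. With \eqref{G}, this shows
\[G_s(t)\le Ck^{-q}+C2^{-s/2}(1+t^{2s})\qquad(t\in\R).\]
The difference of the two sides is a univariate s.o.s. Substitute $u_i$ for $t$ and apply $L$. Since $L(u_i^{2s})\le1$ and $2^{-s/2}\le Ck^{-q}$, we obtain \eqref{sb}.
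\end{proof}

\begin{proof}[Proof of Lemma \ref{steep}]
We use the polynomial of the Butterworth filter \cite{but}. Let $\theta_k:=(2k-1)\pi/(2D)$ and
\[F(t):=\prod_{k=1}^D\frac{t-e^{i\theta_k}}{1-e^{i\theta_k}}.\]
The numbers $e^{\pm i\theta_k}$ are the roots of $1+t^{2D}$, so $|F(t)|^2=(1+t^{2D})/2$ for real $t$. Let $\psi(t):=\operatorname{Im}F(t)$ for real $t$. Then
\[\psi'(1)=\operatorname{Im}\sum_k\frac1{1-e^{i\theta_k}}=\frac12\sum_k\cot\frac{\theta_k}2\ge\frac12\sum_{\theta_k\le\pi/2}\frac1{\theta_k}\ge cD\log D.\]
For $|t|\le1+1/D$ we have $|\psi(t)|\le e$. Markov's inequality, applied twice, gives $|\psi''|\le eD^4$ on that interval. Hence $|\psi'(t)-\psi'(1)|\le2eD$ for $|t-1|\le2D^{-3}$, which proves the lemma for large $D$.
\end{proof}

\begin{lemma}\label{poisson}
Let $n\le r$, and let $z=a+ia'$, where $a,a'\in\R^n$ satisfy $\|a\|_\infty\le1+\tau$ and $\|a'\|_\infty\le\tau$. Define
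\[\nu_z(p):=\int_\R\frac{p(a+ta')}{\Theta_r(a+ta')}\,\frac{dt}{\pi(1+t^2)}\qquad(p\in\A_{2r}).\]
Then $\nu_z\in\LL_r$ and $\nu_z(\Theta_r)=1$. Moreover $|p(z)|^2\le e^{C_1n}\nu_z(p^2)$ for all $p\in\A_r$, with an absolute constant $C_1$.
\end{lemma}

\begin{proof}
Write $dP$ for the probability measure $dt/(\pi(1+t^2))$. The first two claims hold because $|x^\alpha|\le\Theta_r(x)$ for $|\alpha|\le2r$.

Every univariate polynomial $h$ satisfies $\log|h(i)|\le\int\log|h|\,dP$, by the Poisson formula applied to its linear factors. Take $h(t)=p(a+ta')$ and use Jensen's inequality:
\[|p(z)|^2\le\nu_z(p^2)\,\exp\int\log\Theta_r(a+ta')\,dP.\]
We have $\Theta_r(a+ta')\le(n+1)(1+\tau+\tau|t|)^{2r}$. Splitting the integral at $|t|=1/\tau$ gives
\[\int\log(1+\tau+\tau|t|)\,dP\le C\tau\log(e/\tau)\le C\tau\ell=Cn/r.\]
So the exponent is at most $\log(n+1)+Cn\le C_1n$.
\end{proof}

\end{document}
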